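\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\p}{\partial}
\newcommand{\uu}{\underline u}
\newcommand{\ue}{\underline\eta}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The betaplane model in the energy space]{The betaplane model in the energy space: global wellposedness and strong convergence for every $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

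\begin{document}

\begin{abstract}
We consider the viscous shallow-water system on the equatorial betaplane, with Froude and Rossby numbers equal to a small parameter $\eps$. Gallagher and Saint-Raymond justified its approximation by modulated equatorial waves, for large data and on any bounded time interval, when $\beta$ avoids a countable set and the data have some extra smoothness. We remove these restrictions. For every $\beta>0$ the limit system is globally wellposed in $L^2$, and it describes all weak solutions in the energy norm, uniformly for $t\in[0,\infty)$, as soon as the data converge in that norm. No defect measure appears, even if the data only converge weakly. For smooth data we prove the optimal rate $O(\eps)$ on bounded time intervals, for all $\beta$ outside a set of Hausdorff dimension zero which contains no algebraic number. We also show that no rate is valid for all $\beta$.
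\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the waves trapped along the equator in a thin, rapidly rotating layer of viscous fluid. The Coriolis parameter is $\beta x_1$, where $x_1$ is the latitude, and the Froude and Rossby numbers both equal $\eps$. For small $\eps$ the flow should be a superposition of fast linear waves, whose amplitudes solve a nonlinear system $(SW_0)$ independent of $\eps$. Our purpose is to justify this description for every $\beta$, for all flows of finite energy and for all times.

The linear waves were computed by T.~Matsuno \cite{Mat}, and their resonant interactions were studied by P.~Ripa \cite{Ripa}. The mathematical theory of the viscous problem is due to I.~Gallagher and L.~Saint-Raymond \cite{GSR}. Using the filtering method of S.~Schochet \cite{Sch}, they derived $(SW_0)$ and proved the following results, in which $H^s_L$ denotes the Sobolev scale of the harmonic oscillator.
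\begin{itemize}
\item For every $\beta$, $(SW_0)$ has global weak solutions. Uniqueness holds if the ageostrophic part of the data lies in $H^{1/2}_L$, and strong convergence holds if moreover the Poincar\'e and Kelvin parts lie in $H^\alpha_L$ with $\alpha>3/2$. Both results are local in time unless the data are small \cite[Theorems 2 and 5]{GSR}.
\item For $\beta$ outside a countable set, $(SW_0)$ is globally wellposed in $L^2$. Strong convergence holds on bounded time intervals if the Poincar\'e and Kelvin parts of the data lie in $H^\alpha_L$ with $\alpha>1/2$ \cite[Theorems 3 and 6]{GSR}.
\item For $L^2$ data, limit points solve $(SW_0)$ up to defect measures, which come from a possible lack of compactness of the height. These are removed only for a model modified by a capillarity term, and for small energy \cite[Theorems 7 and 9]{GSR}.
\end{itemize}
Smooth solutions of inviscid models have been studied by A.~Dutrifoy, A.~Majda and S.~Schochet \cite{DM,DMS}, by C.~Mullaert \cite{Mul} and, on the sphere, by B.~Cheng and S.~Schochet \cite{CS}. To our knowledge, the three statements above have remained the best available for the viscous problem.

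\medskip
We prove that $(SW_0)$ is globally wellposed in $L^2$ for every $\beta$ (Theorem~\ref{wp}), and that there is no defect measure (Theorem~\ref{weakdata}). This leads to our main result, Theorem~\ref{main}: \emph{for every $\beta>0$, if the data converge in the energy norm, then so do the filtered weak solutions, uniformly on $[0,\infty)$.} The values of $\beta$ excluded in \cite{GSR} are dense and do carry additional interactions (Proposition~\ref{dense}). Their effect is seen in the speed of convergence, which depends on the arithmetic nature of $\beta$ (Theorem~\ref{rate}).

There are two main arguments. First, we estimate the resonant nonlinearity as a time average along the linear flow, and not triad by triad. This device was used by N.~Jiang and C.~D.~Levermore \cite{JL} for systems with constant coefficients on the torus. Combined with a separate treatment of the geostrophic modes, it gives here the estimates of the two-dimensional Navier--Stokes equations, whereas those of \cite{GSR} are of three-dimensional type. Second, we prove that the height is compact in the space variable (Proposition~\ref{height}). We use a high frequency version of the pressure estimate of P.-L.~Lions \cite{Lions}, with a renormalization chosen so that its product with the pressure is exactly the square of the height fluctuation. Strong convergence then follows from the energy equality for $(SW_0)$. We thus avoid the weak-strong stability estimate which is responsible for the smoothness assumptions in \cite{GSR}.

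\subsection{The model and its weak solutions}

Fix $\beta,\nu>0$, and let $\Omega=\R\times\T$ with $\T=\R/2\pi\Z$, and $\R^+=[0,\infty)$. We write $(X|Y)=\int_\Omega X\cdot\bar Y\,dx$, and $\|\cdot\|$ is the $L^2(\Omega)$ norm. For a field $X=(X_0,X_1,X_2)$ we set $X'=(X_1,X_2)$. Constants never depend on $\eps$.

The unknowns are the height fluctuation $\eta$ and the velocity $u$. With $h=1+\eps\eta$, $m=hu$ and $m^\perp=(m_2,-m_1)$, the system studied in \cite{GSR} is
\begin{equation}\tag{$SW_\eps$}
\begin{gathered}
\p_t\eta+\frac1\eps\nabla\cdot m=0,\\
\p_tm+\nabla\cdot(m\otimes u)+\frac{\beta x_1}{\eps}m^\perp+\frac1\eps\nabla\Bigl(\eta+\frac\eps2\eta^2\Bigr)-\nu\Delta u=0.
\end{gathered}
\end{equation}
As in \cite{GSR}, the degenerate viscosity $\nu\nabla\cdot(h\nabla u)$ is not considered.

\begin{Def}
Let $h^0=1+\eps\eta^0\ge0$ and $V^0=(\eta^0,\sqrt{h^0}\,u^0)\in L^2$. A \emph{weak solution} of $(SW_\eps)$ is a distributional solution with $(\eta,m)_{|t=0}=(\eta^0,h^0u^0)$, such that $h\ge0$, $u\in L^2_{loc}(\R^+;H^1)$, and $V=(\eta,\sqrt h\,u)$ satisfies
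\begin{equation}\label{energy}
\frac12\|V(t)\|^2+\nu\int_0^t\|\nabla u\|^2\,dt'\le\frac12\|V^0\|^2\quad\text{for almost every }t\ge0.
\end{equation}
\end{Def}

For the existence of such solutions we refer to \cite[Theorem 1]{GSR}, which rests on \cite{Lions}. Our results apply to every weak solution, however it is constructed.

Assume that $\|V^0\|\le M$. We shall use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|v\|_{L^4}^2\le C\|v\|\,\|v\|_{H^1}.
\end{equation}
Since $|\sqrt h-1|\le\min(\eps|\eta|,\sqrt{\eps|\eta|})$, it gives $\|(\sqrt h-1)v\|^2\le C\eps M\|v\|\|v\|_{H^1}$. Hence, for $\eps\le\eps_0(M)$,
\begin{equation}\label{coerc}
\|v\|\le C_M\bigl(\|\sqrt h\,v\|+\eps\|\nabla v\|\bigr)\quad\text{for all }v\in H^1.
\end{equation}
It follows that, with $C=C(M,T,\nu)$,
\begin{equation}\label{bounds}
\|u\|_{L^2(0,T;H^1)}\le C,\quad \|u-\sqrt h\,u\|_{L^2(0,T;L^2)}\le C\sqrt\eps,\quad \|m-\sqrt h\,u\|_{L^\infty(\R^+;L^1)}\le C\eps.
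\end{equation}
The last bound also holds for the data.

\section{Equatorial waves and their interactions}

In this section we diagonalize the skew-symmetric operator
\[
L(\eta,u)=(\nabla\cdot u,\ \beta x_1u^\perp+\nabla\eta)
\]
and write the limit system in terms of time averages. We then collect the algebraic properties of that system, and exhibit a dense set of resonant values of $\beta$.

\subsection{The eigenmodes}

This paragraph is classical \cite{Mat,GSR}. Let $(\psi_n)_{n\ge0}$ be the orthonormal Hermite functions, with $\psi_n=0$ for $n<0$, scaled so that for $n\ge0$
\[
(\p_1+\beta x_1)\psi_n=\sqrt{2\beta n}\,\psi_{n-1},\qquad(\p_1-\beta x_1)\psi_n=-\sqrt{2\beta(n+1)}\,\psi_{n+1}.
\]
For $n\ge-1$ and $k\in\Z$, let $E_{n,k}$ be the span of
\[
e^+=\frac{e^{ikx_2}}{\sqrt{4\pi}}(\psi_{n+1},0,\psi_{n+1}),\quad
e^0=\frac{e^{ikx_2}}{\sqrt{2\pi}}(0,i\psi_n,0),\quad
e^-=\frac{e^{ikx_2}}{\sqrt{4\pi}}(\psi_{n-1},0,-\psi_{n-1}).
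\]
Then $L^2(\Omega;\mathbf C^3)$ is the orthogonal sum of the spaces $E_{n,k}$.

\begin{Prop}\label{modes}
There is an orthonormal basis $(\Psi_a)$ of $L^2$ such that $L\Psi_a=i\tau_a\Psi_a$. Each $\Psi_a$ is a real combination of the vectors $e^+,e^0,e^-$ of some $E_{n_a,k_a}$, and $(\tau,n,k)=(\tau_a,n_a,k_a)$ satisfies
\begin{equation}\label{disp}
\tau^3-\bigl(k^2+\beta(2n+1)\bigr)\tau-\beta k=0.
\end{equation}
For $n\ge1$ all three roots occur. Moreover
\begin{equation}\label{simple}
k_a=k_b\ \text{ and }\ \tau_a=\tau_b\neq0\quad\Longrightarrow\quad a=b.
\end{equation}
\end{Prop}

\begin{proof}
The space $E_{n,k}$ is invariant, and for $n\ge1$ the matrix of $-iL$ in $(e^+,e^0,e^-)$ is
\[
\begin{pmatrix}k&-\sqrt{\beta(n+1)}&0\\-\sqrt{\beta(n+1)}&0&\sqrt{\beta n}\\0&\sqrt{\beta n}&-k\end{pmatrix},
\]
with characteristic equation \eqref{disp}. For $n=0$ and $n=-1$ one keeps the upper left block of size $2$ and $1$. The characteristic polynomials are then $\tau^2-k\tau-\beta$ and $\tau-k$, which divide the corresponding cubic. These matrices are real, symmetric and tridiagonal with nonzero subdiagonal, so their eigenvalues are simple. Finally, by \eqref{disp}, $k$ and $\tau\ne0$ determine $n$.
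\end{proof}

The dispersion relation is printed with $+\beta k$ in the arXiv version of \cite{GSR}; we have given the computation because the sign matters for \eqref{simple}. The modes with $n=-1$ and $\tau=k\neq0$ are the \emph{Kelvin modes}. We call \emph{zonal Poincar\'e modes} those with $k=0$ and $\tau=\pm\sqrt{\beta(2n+1)}$, $n\ge0$. The \emph{geostrophic modes}, $\tau=0$, span
\begin{equation}\label{kernel}
\Ker L=\bigl\{(\eta,0,v)\in L^2\ :\ \p_2\eta=\p_2v=0,\ \ \p_1\eta+\beta x_1v=0\bigr\}.
\end{equation}

Let $\Pi_\lambda$ be the orthogonal projection on $\Ker(L-i\lambda)$, and $\Pi_\perp=1-\Pi_0$. We set $\hat X_a=(X|\Psi_a)$ and $w_a=2+n_a+k_a^2$, and we define $H^s_L$ by the norm
\[
\|X\|_s=\|\Lambda^sX\|,\qquad \Lambda\Psi_a=w_a^{1/2}\Psi_a.
\]
The group $\LL(t)=e^{-tL}$ preserves real fields and is isometric on each $H^s_L$. The operator $1-\Delta+\beta^2x_1^2$ preserves $E_{n,k}$, and its eigenvalues there are comparable to $2+n+k^2$. Hence, for integers $\ell\ge0$,
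\begin{equation}\label{equiv}
\|X\|_\ell\sim\sum_{j+|\gamma|\le\ell}\|x_1^j\p^\gamma X\|,
\end{equation}
and $\bigcap_sH^s_L$ is the Schwartz space $\mathcal S$. Finally, $K_N$ is the projection on the modes with $w_a\le N^2$, and $\FF$ is the space of finite combinations of modes.

\subsection{The limit system}

Let $\Delta'X=(0,\Delta X')$, and define two symmetric bilinear maps by
\[
Q(X,X)=\bigl(\nabla\cdot(X_0X'),\,X'\cdot\nabla X'\bigr),\qquad
\tQ(X,X)=\bigl(0,\,\nabla\cdot(X'\otimes X')+\tfrac12\nabla X_0^2\bigr).
\]
The limit system of \cite{GSR} is
\begin{equation}\tag{$SW_0$}
\p_t\Phi+Q_L(\Phi,\Phi)-\nu\Delta'_L\Phi=0,\qquad\Phi_{|t=0}=\Phi^0,
\end{equation}
where $Q_L(X,Y)=\sum_{\lambda,\mu}\Pi_{\lambda+\mu}Q(\Pi_\lambda X,\Pi_\mu Y)$ and $\Delta'_L=\sum_\lambda\Pi_\lambda\Delta'\Pi_\lambda$.

Write $\langle f\rangle=\lim_{S\to\infty}S^{-1}\int_0^Sf(s)\,ds$ for the mean of a trigonometric polynomial. Expanding on the modes, we find for $X,Y,Z\in\FF$
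\begin{align}
q(X,Y,Z)&:=(Q_L(X,Y)|Z)=\bigl\langle\bigl(Q(\LL(s)X,\LL(s)Y)\,\big|\,\LL(s)Z\bigr)\bigr\rangle,\label{q}\\
d(X,Y)&:=-(\Delta_L'X|Y)=\bigl\langle\bigl(\nabla(\LL(s)X)'\,\big|\,\nabla(\LL(s)Y)'\bigr)\bigr\rangle.\notag
\end{align}

\subsection{Structure of the resonant interactions}

The first two properties below have general counterparts in \cite{JL}, and the last two appear in \cite{GSR}. We include short proofs.

\begin{Prop}\label{structure}
Let $X,Y,Z\in\FF$.
\begin{enumerate}
\item[(i)] Formula \eqref{q} remains true with $\tQ$ in place of $Q$ in the mean.
\item[(ii)] If $X$ is real, then $q(X,X,X)=0$.
\item[(iii)] $q(X,Y,Z)=0$ if $Z\in\Ker L$, and also if both $X$ and $Y$ lie in $\Ker L$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $U=(\eta,u)=\LL(s)X$. From $\p_sU=-LU$ we get
\[
(\p_s+L)(0,\eta u)=\bigl(\nabla\cdot(\eta u),\,-u\,\nabla\cdot u-\eta\nabla\eta\bigr)=Q(U,U)-\tQ(U,U).
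\]
The scalar product of this field with $\LL(s)Z$ is $\frac d{ds}\bigl((0,\eta u)|\LL(s)Z\bigr)$, which has mean zero. Polarization gives (i). In the same way (ii) follows from
\[
(\tQ(U,U)|U)=\frac12\int(|u|^2-\eta^2)\nabla\cdot u\,dx=-\frac12\frac d{ds}\int\eta|u|^2dx.
\]
For (iii) we use
\begin{equation}\label{ibp}
-2(\tQ(X,Y)|Z)=\int\Bigl((X'\otimes Y'+Y'\otimes X'):\nabla\bar Z'+X_0Y_0\nabla\cdot\bar Z'\Bigr)dx.
\end{equation}
If $Z\in\Ker L$, this reduces to $\int(X_1Y_2+X_2Y_1)\p_1\bar Z_2\,dx$. It is enough to consider $X=\Psi_a$ and $Y=\Psi_b$ with $\tau_a+\tau_b=0$ and $k_a+k_b=0$. If $\tau_a=0$, then $X_1=Y_1=0$. Otherwise $Y$ is proportional to $\bar X$ by \eqref{simple}, and $X_1\bar X_2$ is purely imaginary by Proposition~\ref{modes}. In both cases the integrand vanishes. Finally, if $X,Y\in\Ker L$, then $q(X,Y,Z)=q(X,Y,\Pi_0Z)=0$.
\end{proof}

By (i), \eqref{ibp} and the inclusion $\Delta'_L\FF\subset\FF$, we have for each fixed $Z\in\FF$
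\begin{equation}\label{rough}
|q(X,Y,Z)|\le C_Z\|X\|\|Y\|,\qquad|d(X,Z)|\le C_Z\|X\|.
\end{equation}
These expressions therefore extend to $X,Y\in L^2$.

\subsection{A dense set of resonant values}

Consider the Kelvin mode of wavenumber $k$ and the zonal Poincar\'e mode of frequency $\sigma\sqrt\beta$, where $\sigma=\pm\sqrt{2n+1}$. The sum $k+\sigma\sqrt\beta$ of their frequencies solves \eqref{disp} with indices $(n^*,k)$ if and only if $y=k/\sqrt\beta$ satisfies
\begin{equation}\label{KP}
2(y+\sigma)(\sigma y+n-n^*)=y.
\end{equation}
This forces $\beta$ to be algebraic. We denote by $\Psi_{\rm K}$ the Kelvin mode with $k=1$, and by $\Psi_{{\rm P}_n}$ the zonal Poincar\'e mode of frequency $+\sqrt{\beta(2n+1)}$. The next result is used only in Section~\ref{speed}.

\begin{Prop}\label{dense}
There is a dense set $\mathcal R\subset(0,\infty)$ such that, for each $\beta\in\mathcal R$, one can find $n\ge0$ and a mode $\Psi_c$ with $n_c\ge1$, $k_c=1$ and
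\[
\tau_c=1+\sqrt{\beta(2n+1)},\qquad(\tQ(\Psi_{\rm K},\Psi_{{\rm P}_n})|\Psi_c)\ne0.
\]
\end{Prop}

\begin{proof}
Fix $y_\infty>0$. Let $n\to\infty$ through even integers, put $\sigma=\sqrt{2n+1}$, and choose $n^*$ even with $n^*-n=\sigma y_\infty+O(1)$. Equation \eqref{KP} has a root with $n^*-n<\sigma y<n^*-n+\frac12$, so that $y\to y_\infty$. For $\beta=y^{-2}$ there is then a mode $\Psi_c\in E_{n^*,1}$ with the required frequency. It suffices to show that the coefficient is nonzero for large $n$.

Multiply both space variables by $\sqrt\beta$, and call $x$ the new latitude. Then $\beta$ becomes $1$, the wavenumber $1$ becomes $y$, and $\tau_c$ becomes $\tau=y+\sigma$. Let $f_n=\psi_n/\psi_n(0)$. Up to nonzero factors, the profiles in $x$ of the three modes are $X=e^{-x^2/2}(1,0,1)$,
\[
Y=\Bigl(\frac{\p_xf_n}{i\sigma},\,f_n,\,-\frac{xf_n}{i\sigma}\Bigr),\qquad
Z=\Bigl(\frac{(\tau\p_x-yx)f_{n^*}}{i(\tau^2-y^2)},\,f_{n^*},\,\frac{(y\p_x-\tau x)f_{n^*}}{i(\tau^2-y^2)}\Bigr).
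\]
We have $(\p_x^2+\sigma^2)f_n=x^2f_n$, $f_n(0)=1$ and $\p_xf_n(0)=0$. Also $\|f_n\|_{L^2(\R)}\le C\sigma^{1/2}$, because $\psi_n(0)^2=\pi^{-1/2}2^{-n}\binom n{n/2}$. Duhamel's formula and the Cauchy--Schwarz inequality give the classical estimate
\[
|f_n-\cos\sigma x|+|\sigma^{-1}\p_xf_n+\sin\sigma x|\le C\sigma^{-1/2}|x|^{5/2}.
\]
The same holds for $f_{n^*}$ with $\sigma^*=\sqrt{2n^*+1}=\sigma+y_\infty+o(1)$.

Hence $Y'$, $Z'$ and $\p_xZ_2$ are bounded by $C(1+|x|)^5$, uniformly in $n$. Since $X_1=0$, the first term of \eqref{ibp} does not involve $\p_xZ_1$, so its integral in $x$ is $O(1)$. The divergence of the third mode is $i\tau Z_0$, so the second term gives
\[
-i\tau\Bigl(\int e^{-x^2/2}\sin\sigma x\,\sin\sigma^*x\,dx+o(1)\Bigr)=-i\tau\Bigl(\sqrt{\pi/2}\;e^{-y_\infty^2/2}+o(1)\Bigr).
\]
As $\tau\to\infty$, the sum is nonzero for large $n$.
\end{proof}

\section{The envelope equations for arbitrary $\beta$}

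We now solve $(SW_0)$. We first describe its energy space and state the result. The trilinear estimates are proved in Paragraph~\ref{tri}, and the theorem in Paragraph~\ref{proofwp}.

\subsection{The energy space}

By \eqref{simple}, for $X,Y\in\FF$,
\begin{equation}\label{ddiag}
d(X,Y)=\bigl(\nabla(\Pi_0X)'\,\big|\,\nabla(\Pi_0Y)'\bigr)+\sum_{\tau_a\ne0}d_a\hat X_a\overline{\hat Y_a},\qquad d_a=\|\nabla\Psi_a'\|^2.
\end{equation}
We use this formula to define $d$ on
\[
\VV=\{X\in L^2\ :\ (\Pi_0X)'\in H^1,\ \Pi_\perp X\in H^1_L\},\qquad\|X\|_\VV^2=\|X\|^2+d(X,X).
\]

\begin{Lem}\label{space}
One has $c_0w_a\le d_a\le Cw_a$, where $c_0>0$ is locally uniform in $\beta$. The space $\VV$ is a Hilbert space in which $\FF$ is dense.
\end{Lem}

\begin{proof}
The bounds on $d_a$ express the parabolicity found in \cite{GSR}. The upper bound comes from \eqref{equiv}. The form of $e^\pm,e^0$ shows that $\|\Psi_a'\|^2\ge\frac12$. Keeping only the components of $\p_1(\Psi_a)_2$ along $\psi_{n_a\pm2}$, we get $d_a\ge\frac12k_a^2+\frac\beta4(n_a-1)_+$. This bound vanishes for finitely many modes, and for those $d_a>0$ since $\Psi_a'$ is not constant. Completeness of $\VV$ follows.

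For the density it suffices to approximate $(\eta,0,v)\in\Ker L$ with $v\in H^1(\R)$. Let $\chi_R=\chi(x_1/R)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The field
\[
\Bigl(\chi_R\eta,\ 0,\ \chi_Rv-\frac{\p_1\chi_R}{\beta x_1}\eta\Bigr)
\]
lies in $\Ker L$. It converges to $(\eta,0,v)$ in $\VV$, because $\p_1\eta=-\beta x_1v$. So we may assume that $\eta$ and $v$ have compact support, and then $\int x_1v\,dx_1=0$. Convolution of $v$ with an even mollifier preserves this condition. Defining the new height by integrating \eqref{kernel}, we get approximations in $C_c^\infty\cap\Ker L$. For such a field $G$, $K_NG\to G$ in $H^1_L$, hence in $\VV$.
\end{proof}

\subsection{Statement of the result}

A \emph{weak solution} of $(SW_0)$ is a real field $\Phi$ in $L^\infty_{loc}(\R^+;L^2)\cap L^2_{loc}(\R^+;\VV)$ such that, for all $Z\in\FF$ and almost all $t$,
\begin{equation}\label{weak0}
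(\Phi(t)|Z)+\int_0^t\bigl(q(\Phi,\Phi,Z)+\nu d(\Phi,Z)\bigr)dt'=(\Phi^0|Z).
\end{equation}
No energy inequality is required. The weak solutions of \cite{GSR} belong to this class.

\begin{Thm}[Global wellposedness for every $\beta$]\label{wp}
Let $\beta>0$ and let $\Phi^0\in L^2$ be real. Then $(SW_0)$ has a unique weak solution $\Phi$. It belongs to $C(\R^+;L^2)$ and satisfies
\begin{equation}\label{equality}
\frac12\|\Phi(t)\|^2+\nu\int_0^td(\Phi,\Phi)\,dt'=\frac12\|\Phi^0\|^2\quad\text{for all }t\ge0.
\end{equation}
In addition:

$\bullet$ for each $T$, the map $\Phi^0\mapsto\Phi$ is Lipschitz from bounded sets of $L^2$ to $L^\infty(0,T;L^2)\cap L^2(0,T;\VV)$;

$\bullet$ $\|\Pi_\perp\Phi(t)\|\le e^{-c_0\nu t}\|\Pi_\perp\Phi^0\|$, and $\|\Phi(t)\|\to0$ as $t\to\infty$;

$\bullet$ for every $s\ge0$, if $\Pi_\perp\Phi^0\in H^s_L$, then $\Pi_\perp\Phi\in L^\infty_{loc}(\R^+;H^s_L)\cap L^2_{loc}(\R^+;H^{s+1}_L)$.
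\end{Thm}

\subsection{Two-dimensional trilinear estimates}\label{tri}

Set
\[
[X]=\|\Pi_0X\|+\|\Pi_\perp X\|^{1/2}\|\Pi_\perp X\|_1^{1/2},\qquad\text{so that}\quad[X]\le C\|X\|^{1/2}\|X\|_\VV^{1/2}.
\]

\begin{Prop}
For $X,Y,Z\in\FF$ and integers $\ell\ge1$,
\begin{align}
|q(X,Y,Z)|&\le C\,[X]\,[Y]\,\|\Pi_\perp Z\|_1,\label{tri0}\\
|q(X,X,\Lambda^{2\ell}\Pi_\perp X)|&\le C_\ell\,[X]\,\|\Pi_\perp X\|_\ell^{1/2}\|\Pi_\perp X\|_{\ell+1}^{3/2}.\label{tril}
\end{align}
In particular $q$ extends continuously to $\VV^3$, where \eqref{tri0} and Proposition~\ref{structure}\,(ii), (iii) still hold.
\end{Prop}

\begin{proof}
By Proposition~\ref{structure} we may assume that $Z=\Pi_\perp Z$, and then \eqref{ibp} gives
\[
|q(X,Y,Z)|\le C\|Z\|_1\sup_s\bigl\|\,|\LL(s)X|\,|\LL(s)Y|\,\bigr\|.
\]
Split $X$ and $Y$ by means of $\Pi_0$ and $\Pi_\perp$. Two geostrophic factors do not contribute to $q$. For two ageostrophic factors we use \eqref{lady}. If one factor $G$ is geostrophic, it depends only on $x_1$, so that for any $A$
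\[
\bigl\|\,|G|\,|A|\,\bigr\|\le C\|G\|\sup_{x_1}\|A(x_1,\cdot)\|_{L^2(\T)}\le C\|G\|\,\|A\|^{1/2}\|\p_1A\|^{1/2}.
\]
Since $H^1_L\subset H^1$ and $\LL(s)$ is isometric on $L^2$ and $H^1_L$, this proves \eqref{tri0}.

Now write $X=G+A$ with $G=\Pi_0X$. By \eqref{simple}, the form $q(G,\cdot,\cdot)$ is diagonal on the ageostrophic modes. Thus $q(G,A,\Lambda^{2\ell}A)=q(G,\Lambda^\ell A,\Lambda^\ell A)$, and \eqref{tri0} bounds this term as required. Next, \eqref{equiv}, Leibniz' rule, \eqref{lady} and the log-convexity of $s\mapsto\|A\|_s$ give
\[
\|\tQ(A,A)\|_{\ell-1}\le C\sum_{j=0}^\ell\bigl(\|A\|_j\|A\|_{\ell-j}\|A\|_{j+1}\|A\|_{\ell-j+1}\bigr)^{1/2}\le C[A]\,\|A\|_\ell^{1/2}\|A\|_{\ell+1}^{1/2}.
\]
Moreover $|(\tQ(A,A)|\Lambda^{2\ell}A)|\le\|\tQ(A,A)\|_{\ell-1}\|A\|_{\ell+1}$. Applying this to $\LL(s)A$ and taking the mean yields \eqref{tril}.
\end{proof}

\subsection{Proof of Theorem \ref{wp}}\label{proofwp}

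$\bullet$ \emph{Existence.} Let $\Phi_N(t)\in K_NL^2$ solve \eqref{weak0} for all $Z\in K_NL^2$. It is real and satisfies \eqref{equality} with datum $K_N\Phi^0$, so it is global. By \eqref{rough}, each coefficient of $\Phi_N$ is Lipschitz in time, uniformly in $N$. Along a subsequence, all coefficients converge locally uniformly to those of some $\Phi\in L^\infty(L^2)\cap L^2_{loc}(\VV)$. Since $\Pi_\perp\Phi_N$ is bounded in $L^2(H^1_L)$, it converges strongly in $L^2_{loc}(\R^+;L^2)$. Therefore we can pass to the limit in
\[
q(\Phi_N,\Phi_N,Z)=q(\Phi_N+\Pi_0\Phi_N,\Pi_\perp\Phi_N,Z),
\]
and $\Phi$ is a weak solution.

$\bullet$ \emph{Energy equality and stability.} Any weak solution satisfies $[\Phi]\in L^4_{loc}(\R^+)$. By \eqref{tri0} and the density of $\FF$, we get $\p_t\Phi\in L^2_{loc}(\R^+;\VV^*)$. The Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Tem} then shows that $\Phi\in C(\R^+;L^2)$ and that the equation may be tested against $\Phi$. This gives \eqref{equality}. The difference $D=\Phi-\Phi_*$ of two weak solutions satisfies in the same way
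\[
\frac12\frac d{dt}\|D\|^2+\nu d(D,D)=-q(\Phi+\Phi_*,D,D)\le C([\Phi]+[\Phi_*])\|D\|^{1/2}\|D\|_\VV^{3/2}.
\]
Hence $\frac d{dt}\|D\|^2+\nu d(D,D)\le C(1+[\Phi]^4+[\Phi_*]^4)\|D\|^2$. Gronwall's lemma gives uniqueness and the Lipschitz bound.

$\bullet$ \emph{Decay.} We have $q(\Phi,\Phi,\Pi_\perp\Phi)=q(\Phi,\Phi,\Phi)=0$, so testing against $\Pi_\perp\Phi$ gives the exponential decay. By Proposition~\ref{structure}\,(iii), $\Pi_0\Phi(t)=e^{-\nu t\mathcal A}\Pi_0\Phi^0$, where $\mathcal A\ge0$ is the self-adjoint operator on $\Ker L$ defined by the closed form $d$. If $G\in\Ker L$ and $d(G,G)=0$, then $G'=0$, and $G=0$ by \eqref{kernel}. Thus $\mathcal A$ is injective, and $\Pi_0\Phi(t)\to0$ by the spectral theorem.

$\bullet$ \emph{Regularity.} Let $A^0=\Pi_\perp\Phi^0$ and $A_N=\Pi_\perp\Phi_N$. Test the Galerkin system against $\Lambda^{2\ell}A_N$. By \eqref{ddiag}, \eqref{tril} and Young's inequality,
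\[
\frac d{dt}\|A_N\|_\ell^2+c_0\nu\|A_N\|_{\ell+1}^2\le C[\Phi_N]^4\|A_N\|_\ell^2.
\]
So the norm of $\Pi_\perp\Phi$ in $L^\infty(0,T;H^\ell_L)\cap L^2(0,T;H^{\ell+1}_L)$ is at most $C(\ell,T,\|\Phi^0\|)\|A^0\|_\ell$.

For $0<s<\ell$ we interpolate, following L.~Tartar \cite{Tar}. Comparing $\Phi$ with the solution issued from $\Pi_0\Phi^0+K_{2^j}A^0$, we obtain
\[
\|(K_{2^{j+1}}-K_{2^j})\Pi_\perp\Phi\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1_L)}\le C\|(1-K_{2^j})A^0\|+C2^{-j\ell}\|K_{2^j}A^0\|_\ell.
\]
Square, multiply by $4^{js}$ and sum over $j\ge0$. The right-hand side gives at most $C\|A^0\|_s^2$, which ends the proof. \qed

\section{Convergence in the energy space}

In this section $(\eta_\eps,u_\eps)$ is any family of weak solutions of $(SW_\eps)$ with $\|V^0_\eps\|\le M$, and $\eps\le\eps_0(M)$. We write $\LL_\eps=\LL(t/\eps)$. After stating the results we prove the compactness of the height. We then identify the limit, and finally show that no energy is lost.

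\subsection{Statement of the results}

\begin{Thm}[Absence of defect measure]\label{weakdata}
Let $\beta>0$, assume that $V_\eps^0\rightharpoonup\Phi^0$ weakly in $L^2$, and let $\Phi$ be the solution given by Theorem~\ref{wp}. Then, for all $T,R>0$,
\[
(\eta_\eps,u_\eps)-\LL_\eps\Phi\to0\quad\text{strongly in }L^2([0,T]\times[-R,R]\times\T),
\]
and $\LL_\eps^{-1}(\eta_\eps,u_\eps)\rightharpoonup\Phi$ weakly in $L^2([0,T]\times\Omega)$.
\end{Thm}

\begin{Thm}[Strong convergence for every $\beta$ and all finite energy data]\label{main}
Let $\beta>0$, assume that $V_\eps^0\to\Phi^0$ strongly in $L^2$, and let $\Phi$ be the solution given by Theorem~\ref{wp}. Then, as $\eps\to0$,
\[
\esssup_{t\ge0}\bigl\|(\eta_\eps,\sqrt{h_\eps}\,u_\eps)(t)-\LL(t/\eps)\Phi(t)\bigr\|^2+\int_0^\infty\bigl\|\nabla u_\eps-\nabla(\LL(t/\eps)\Phi)'\bigr\|^2dt\to0.
\]
In particular $\LL(-t/\eps)(\eta_\eps,u_\eps)\to\Phi$ strongly in $L^2_{loc}(\R^+;L^2(\Omega))$.
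\end{Thm}

\begin{Rem}
$\bullet$ Theorem~\ref{weakdata} applies under the assumptions of \cite[Theorem 7]{GSR}. The defect terms in that statement therefore vanish, and no subsequence needs to be extracted.

$\bullet$ In \cite[Theorems 5 and 6]{GSR} the data converge to $\Phi^0=(\eta^0,u^0)$ in the sense that $\|\eta_\eps^0-\eta^0\|+\|\sqrt{h_\eps^0}(u_\eps^0-u^0)\|\to0$, with bounded energy. This always implies $V^0_\eps\rightharpoonup\Phi^0$. It is equivalent to $V_\eps^0\to\Phi^0$ whenever $\sqrt{h^0_\eps}\,u^0\to u^0$ in $L^2$, for instance if $u^0\in L^4$ or if $h_\eps^0$ is uniformly bounded.
\end{Rem}

\subsection{Compactness of the height}

For $N\ge1$ let $S_N=N^2(N^2-\Delta)^{-1}$.

\begin{Prop}\label{height}
For every real $\chi\in C_c^\infty((0,\infty)\times\Omega)$ there is a constant $C$ such that, for all $N\ge1$,
\[
\limsup_{\eps\to0}\int_0^\infty\|(1-S_N)(\chi\eta_\eps)\|^2dt\le\frac CN.
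\]
\end{Prop}

\begin{proof}
We fix $N$ and drop the index $\eps$. Below, $C$ does not depend on $N$, limits refer to $\eps\to0$, and time norms are taken on a bounded interval containing the time support of $\chi$. By \eqref{bounds}, $u$ is bounded in $L^2(L^r)$ for $2\le r<\infty$.

\smallskip
$\bullet$ \emph{Renormalization.} Set
\[
p=\eta+\frac\eps2\eta^2=\frac{1+h}2\,\eta,\qquad\zeta=\frac{2}{1+h}\,\eta,\qquad z=\eps\zeta=2\,\frac{h-1}{h+1}.
\]
Since $h\ge0$, we have
\begin{equation}\label{algebra}
p\,\zeta=\eta^2,\qquad|\zeta|\le2|\eta|,\qquad|\zeta-\eta|\le\eps\eta^2,\qquad|z|\le2.
\end{equation}
In particular $z\to0$ in $L^\infty(L^r)$ for $2\le r<\infty$.

We have $\p_th+\nabla\cdot(hu)=0$, with $h\in L^2_{loc}$ and $u\in L^2_{loc}(H^1)$. Under these conditions the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} allows the equation to be renormalized by any $b\in C^1([0,\infty))$ such that $b$ and $(1+h)\frac{db}{dh}$ are bounded. This gives
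\begin{equation}\label{renorm}
\p_tz+\nabla\cdot(zu)+g\,\nabla\cdot u=0,\qquad g=\frac{4h}{(1+h)^2}-z,\qquad|g|\le3.
\end{equation}

$\bullet$ \emph{The test function.} Let $B=-\nabla(N^2-\Delta)^{-1}$. Then $\nabla\cdot B=1-S_N$ and $\|B\|_{L^2\to L^2}\le1/N$. By elliptic regularity, $B$ maps $L^r$ to $W^{1,r}$ and $W^{-1,r}$ to $L^r$ for $1<r<\infty$, and $S_N$ maps $L^2$ to $L^\infty$. Define
\[
\theta=\chi B(\chi z).
\]
Both $B(\chi z)$ and $\theta$ tend to $0$ in $L^\infty(W^{1,r})$ for $2\le r<\infty$, hence uniformly. Since $zu\to0$ in $L^2(L^2\cap L^4)$, equation \eqref{renorm} gives
\begin{equation}\label{dttheta}
\p_t\theta=-\chi B(\chi g\nabla\cdot u)+o(1)\quad\text{in }L^2(L^2\cap L^4),
\end{equation}
and the first term on the right is bounded in that space. Finally
\[
\nabla\cdot\theta=\chi(1-S_N)(\chi z)+\nabla\chi\cdot B(\chi z)\in L^\infty_{t,x}.
\]
On the support of $\chi$ we have $m\in L^2(L^{4/3})$, $m\otimes u\in L^1(L^{4/3})$ and $p\in L^1$. So, after mollification in $(t,x)$, $\theta$ can be used as a test function in the momentum equation. We obtain
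\begin{equation}\label{identity}
\begin{aligned}
\iint\chi p\,(1-S_N)(\chi\zeta)={}&\iint(\beta x_1\chi m^\perp-p\nabla\chi)\cdot B(\chi\zeta)-\iint m\cdot\p_t\theta\\
&+\iint(\nu\nabla u-m\otimes u):\nabla\theta.
\end{aligned}
\end{equation}

$\bullet$ \emph{The right-hand side.} The first integral equals
\[
\iint(\beta x_1\chi u^\perp-\eta\nabla\chi)\cdot B(\chi\zeta)+\iint\bigl(\beta x_1\chi\eta u^\perp-\tfrac12\eta^2\nabla\chi\bigr)\cdot B(\chi z).
\]
The first part is at most $C/N$. The second part tends to $0$, because $B(\chi z)\to0$ uniformly.

Next, $m-u=\eps\eta u\to0$ in $L^2(L^{4/3})$. By \eqref{dttheta}, the second term in \eqref{identity} is therefore
\[
\iint\chi u\cdot B(\chi g\nabla\cdot u)+o(1)\le\frac CN+o(1).
\]
The third term tends to $0$. Indeed $\nabla u$ and $u\otimes u$ are bounded in $L^1(L^2)$, $\eta\,u\otimes u$ is bounded in $L^1(L^{4/3})$, and $\nabla\theta\to0$ in $L^\infty(L^2\cap L^4)$.

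\smallskip
$\bullet$ \emph{The left-hand side.} Both $p-\eta$ and $\zeta-\eta$ tend to $0$ in $L^\infty(L^1)$. As $S_N$ is symmetric and maps $L^2$ to $L^\infty$,
\[
\iint\chi p\,S_N(\chi\zeta)=\iint S_N(\chi\eta)\,\chi\zeta+o(1)=\iint S_N(\chi\eta)\,\chi\eta+o(1).
\]
Since $p\zeta=\eta^2$, the left-hand side of \eqref{identity} equals $\int(\chi\eta|(1-S_N)(\chi\eta))\,dt+o(1)$. The result follows from the operator inequality $(1-S_N)^2\le1-S_N$.
\end{proof}

\subsection{Proof of Theorem \ref{weakdata}}

We show that every sequence $\eps\to0$ has a subsequence along which the conclusions hold for some weak solution $\Phi$ of $(SW_0)$. By uniqueness this is enough.

\smallskip
$\bullet$ \emph{Convergence of each mode.} Let $W_\eps=(\eta_\eps,m_\eps)$ and $Z\in\FF$. We test $(SW_\eps)$ against the rapidly decaying field $\LL_\eps Z$. Since $m_\eps\otimes u_\eps=V_\eps'\otimes V_\eps'$, we get
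\begin{equation}\label{modeeq}
\frac d{dt}(W_\eps|\LL_\eps Z)=-(\tQ(V_\eps,V_\eps)|\LL_\eps Z)+\nu\bigl(u_\eps\big|\Delta(\LL_\eps Z)'\bigr),
\end{equation}
where the quadratic term is defined by \eqref{ibp}. The right-hand side is bounded in $L^2(0,T)$. By Ascoli's theorem, along a subsequence, each $(W_\eps|\LL_\eps\Psi_a)$ converges locally uniformly to a function $\hat\Phi_a$. By \eqref{bounds}, $\hat\Phi_a(0)=(\Phi^0|\Psi_a)$, and $\Phi=\sum\hat\Phi_a\Psi_a$ is real with $\|\Phi(t)\|\le M$. The remainder $\rho_\eps=V_\eps-\LL_\eps\Phi$ satisfies
\begin{equation}\label{lowmodes}
\|\rho_\eps\|_{L^\infty(\R^+;L^2)}\le2M,\qquad\|K_J\rho_\eps\|_{L^\infty(0,T;L^2)}\to0\quad\text{for all }J,T.
\end{equation}
With \eqref{bounds}, this gives the weak convergence in the theorem.

\smallskip
$\bullet$ \emph{Local strong convergence.} Let $\chi=\chi_0(t)\chi_1(x)$ be as in Proposition~\ref{height}. The operator $S_N\chi_1$ is compact on $L^2$, so \eqref{lowmodes} implies that $S_N(\chi\rho_\eps)\to0$ in $L^2_{t,x}$ for each $N$. On the other hand
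\[
\lim_{N\to\infty}\limsup_{\eps\to0}\|(1-S_N)(\chi\rho_\eps)\|_{L^2_{t,x}}=0.
\]
For the contribution of $\eta_\eps$, this is Proposition~\ref{height}. For that of $\sqrt{h_\eps}u_\eps$, it follows from \eqref{bounds} and $\|(1-S_N)f\|\le\|\nabla f\|/N$. For that of $\LL_\eps\Phi$, we use
\[
\|(1-S_N)(\chi\LL_\eps\Phi)\|\le C\|(1-K_J)\Phi\|+CJ/N
\]
and dominated convergence as $J\to\infty$. Thus $\chi\rho_\eps\to0$ in $L^2_{t,x}$. Since $\rho_\eps$ is bounded in $L^\infty(L^2)$, we conclude that
\begin{equation}\label{local}
\rho_\eps\to0\quad\text{in }L^2([0,T]\times[-R,R]\times\T)\quad\text{for all }T,R.
\end{equation}
By \eqref{bounds}, the same holds for $(\eta_\eps,u_\eps)-\LL_\eps\Phi$.

\smallskip
$\bullet$ \emph{The viscous term.} Let $\Gamma_\eps Y=\nabla(\LL_\eps Y)'$. By Lemma~\ref{space},
\begin{equation}\label{Gamma}
\|\Gamma_\eps Y\|^2\le C\,d(Y,Y)\quad\text{for }Y\in\VV.
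\end{equation}
For $Y\in L^2(0,T;K_JL^2)$ we have
\begin{equation}\label{visc}
\int_0^T(\nabla u_\eps|\Gamma_\eps Y)\,dt\to\int_0^Td(\Phi,Y)\,dt,\qquad\int_0^T\|\Gamma_\eps Y\|^2dt\to\int_0^Td(Y,Y)\,dt.
\end{equation}
Indeed, after an integration by parts, the first integral involves finitely many modes of $(\eta_\eps,u_\eps)$. By \eqref{bounds} and \eqref{lowmodes}, these may be replaced by the modes of $\LL_\eps\Phi$. Both limits then follow from the Riemann--Lebesgue lemma.

Take $Y=K_J\Pi_\perp\Phi$, for which $d(\Phi,Y)=d(Y,Y)$. Then \eqref{energy}, \eqref{Gamma} and \eqref{visc} bound $\int_0^Td(Y,Y)\,dt$ independently of $J$, so $\Pi_\perp\Phi\in L^2(0,T;H^1_L)$. Moreover $u_\eps\rightharpoonup(\Pi_0\Phi)'$ weakly in $L^2([0,T]\times\Omega)$, again by \eqref{lowmodes} and the Riemann--Lebesgue lemma, so $(\Pi_0\Phi)'\in L^2(0,T;H^1)$. Hence $\Phi\in L^2(0,T;\VV)$. By density and \eqref{Gamma}, the limits \eqref{visc} now hold for every $Y\in L^2(0,T;\VV)$.

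\smallskip
$\bullet$ \emph{The quadratic term.} For $Z\in\FF$, the function $\sup_s|\nabla\LL(s)Z|$ is bounded and tends to $0$ as $|x_1|\to\infty$. By \eqref{ibp} and \eqref{local}, we may thus replace $V_\eps$ by $\LL_\eps\Phi$ in $\int_0^t(\tQ(V_\eps,V_\eps)|\LL_\eps Z)\,dt'$, with an error $o(1)$. Replacing $\Phi$ by $K_J\Phi$ then costs at most $C_Z\|(1-K_J)\Phi\|_{L^2(0,t;L^2)}$, uniformly in $\eps$. The Riemann--Lebesgue lemma, Proposition~\ref{structure}\,(i) and \eqref{rough} show that the limit is $\int_0^tq(\Phi,\Phi,Z)\,dt'$.

Integrating \eqref{modeeq} and letting $\eps\to0$ therefore gives \eqref{weak0}. \qed

\subsection{Proof of Theorem \ref{main}}

Expanding the squares and using \eqref{energy}, we have for almost every $t$
\begin{equation}\label{final}
\frac12\|\rho_\eps(t)\|^2+\nu\int_0^t\|\nabla u_\eps-\Gamma_\eps\Phi\|^2dt'\le\frac12\|V_\eps^0\|^2-\frac12\|\Phi(t)\|^2-(\rho_\eps|\LL_\eps\Phi)(t)-\nu F_\eps(t),
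\end{equation}
where $F_\eps(t)=\int_0^t\bigl(2(\nabla u_\eps|\Gamma_\eps\Phi)-\|\Gamma_\eps\Phi\|^2\bigr)dt'$.

By \eqref{visc}, $F_\eps(t)\to\int_0^td(\Phi,\Phi)\,dt'$ for each $t$. By \eqref{Gamma}, the variation of $F_\eps$ on any interval $I\subset\R^+$, bounded or not, is at most $C(\int_Id(\Phi,\Phi)\,dt)^{1/2}$. Since $d(\Phi,\Phi)\in L^1(\R^+)$, the convergence is uniform on $\R^+$.

Next, $|(\rho_\eps|\LL_\eps\Phi)|\le2M\|\Phi(T)\|$ for $t\ge T$, which is small for large $T$ by Theorem~\ref{wp}. For $t\le T$,
\[
|(\rho_\eps|\LL_\eps\Phi)|\le M\|K_J\rho_\eps\|+2M\|(1-K_J)\Phi\|.
\]
The last term tends to $0$ uniformly on $[0,T]$ as $J\to\infty$, because $\Phi([0,T])$ is compact in $L^2$. By \eqref{lowmodes}, we get $(\rho_\eps|\LL_\eps\Phi)\to0$ in $L^\infty(\R^+)$.

The right-hand side of \eqref{final} thus converges in $L^\infty(\R^+)$ to
\[
\frac12\|\Phi^0\|^2-\frac12\|\Phi(t)\|^2-\nu\int_0^td(\Phi,\Phi)\,dt',
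\]
which is zero by \eqref{equality}. The last assertion of the theorem follows from \eqref{bounds}. \qed

\section{The speed of convergence}\label{speed}

This last section examines to what extent Theorem~\ref{main} can be quantified when the data are smooth.

\subsection{Statement of the result}

Let $H(P)$ be the largest modulus of a coefficient of $P\in\Z[X]$. We say that $\beta$ is \emph{of finite type} if there are $C,\kappa>0$ such that every $P\in\Z[X]$ of degree at most $27$ satisfies
\[
P(\beta)=0\quad\text{or}\quad|P(\beta)|\ge C^{-1}H(P)^{-\kappa}.
\]
Algebraic numbers are of finite type, by Liouville's inequality. If $\beta$ is not of finite type then, for every $\kappa$, it lies within $H(P)^{-\kappa/27}$ of a root of $P$ for infinitely many such $P$. There are $O(H^{27})$ of these polynomials with $H(P)=H$. By the Hausdorff--Cantelli lemma, the numbers which are not of finite type form a set of Hausdorff dimension zero.

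Fix $T>0$. In the setting of Theorem~\ref{main}, let
\[
e_\eps=\|V_\eps-\LL_\eps\Phi\|_{L^\infty(0,T;L^2)}.
\]

\begin{Thm}[Rate of convergence]\label{rate}
\leavevmode
\begin{enumerate}
\item[(i)] If $\beta$ is of finite type and $\Phi^0\in\mathcal S$, then $e_\eps\le C(\|V_\eps^0-\Phi^0\|+\eps)$ for small $\eps$. The order $\eps$ is optimal: for any $\beta$ and any nonzero $\Phi^0\in\Ker L$, one has $\liminf_{\eps\to0}e_\eps/\eps>0$.
\item[(ii)] Let $\omega(\eps)>0$ tend to $0$ with $\eps$. For every $\beta$ in a dense $G_\delta$ subset of $(0,\infty)$, there is $\Phi^0\in\mathcal S$ such that every family of weak solutions with $V_\eps^0\to\Phi^0$ (for instance with $V_\eps^0=\Phi^0$) satisfies $\limsup_{\eps\to0}e_\eps/\omega(\eps)=\infty$.
\end{enumerate}
\end{Thm}

\subsection{Values of finite type}

We prove (i). The corrector and the relative energy are those of \cite{Sch,GSR}. The new point is a bound on the small divisors, which makes a truncation of the corrector unnecessary.

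\smallskip
$\bullet$ \emph{Small divisors.} Fix three modes $a,b,c$, and let $w=w_aw_bw_c$ and $\delta_{abc}=\tau_c-\tau_a-\tau_b$. Consider the polynomial $\prod(X-\lambda_c+\lambda_a+\lambda_b)$ of degree $27$, where $\lambda_a,\lambda_b,\lambda_c$ run over the roots of the three corresponding cubics \eqref{disp}. By the theorem on symmetric functions, each of its coefficients has the form $P(\beta)$, with $P\in\Z[X]$ of degree at most $27$ and $H(P)\le Cw^{27}$. Its roots are $O(w^{1/2})$, and the product of its nonzero roots is, up to sign, a nonzero coefficient. Hence there is $\kappa_1$ such that
\begin{equation}\label{small}
\delta_{abc}=0\quad\text{or}\quad|\delta_{abc}|\ge C^{-1}w^{-\kappa_1}.
\end{equation}
Choosing for $b$ a fixed geostrophic mode, we get the same bound for $\delta_{ac}=\tau_c-\tau_a$.

\smallskip
$\bullet$ \emph{The corrector.} By \cite[Theorem 2]{GSR}, $\Pi_0\Phi^0\in H^s_L$ implies $\Pi_0\Phi\in L^\infty_{loc}(\R^+;H^s_L)$, for every $s\ge0$. Together with Theorem~\ref{wp}, this shows that $\Phi\in L^\infty(0,T;H^s_L)$ for all $s$. By \eqref{equiv}, the coefficients $Q_{abc}=(Q(\Psi_a,\Psi_b)|\Psi_c)$ and $D_{ac}=(\Delta'\Psi_a|\Psi_c)$ satisfy, for every integer $\ell\ge0$,
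\[
|Q_{abc}|\le C_\ell(w_aw_b)^{\ell+1}w_c^{-\ell},\qquad|D_{ac}|\le C_\ell w_a^{\ell+1}w_c^{-\ell}.
\]
So $\p_t\Phi$ also lies in every $L^\infty(0,T;H^s_L)$. Define the real field
\[
\phi_\eps=-\sum_{\delta_{abc}\ne0}\frac{e^{i\delta_{abc}t/\eps}}{i\delta_{abc}}Q_{abc}\hat\Phi_a\hat\Phi_b\Psi_c+\nu\sum_{\delta_{ac}\ne0}\frac{e^{i\delta_{ac}t/\eps}}{i\delta_{ac}}D_{ac}\hat\Phi_a\Psi_c.
\]
By \eqref{small}, these series are bounded in every $L^\infty(0,T;H^s_L)$, and so are those obtained by differentiating the factors $\hat\Phi$ in time. Therefore $\underline U=(\ue,\uu)=\LL_\eps(\Phi+\eps\phi_\eps)$ satisfies
\[
\p_t\underline U+\frac1\eps L\underline U+Q(\underline U,\underline U)-\nu\Delta'\underline U=\eps r,
\]
where $\underline U$ and $r$ are bounded in every $L^\infty(0,T;H^s_L)$.

\smallskip
$\bullet$ \emph{Relative energy.} Drop the index $\eps$, and let $\xi=\eta-\ue$, $v=u-\uu$ and $E=\frac12\int(\xi^2+h|v|^2)\,dx$. Test the mass equation against $\ue-\frac\eps2|\uu|^2$ and the momentum equation against $\uu$, and subtract the results from \eqref{energy}. Using the equation for $\underline U$, the terms of order $1/\eps$ cancel, and we obtain as in \cite[Section 4.2]{GSR}
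\begin{align*}
E(t)+\nu\int_0^t\|\nabla v\|^2\le E(0)&-\int_0^t\!\!\int\Bigl(h\,v\otimes v:\nabla\uu+\frac12\xi^2\nabla\cdot\uu\Bigr)\\
&-\eps\int_0^t\!\!\int\bigl(\xi r_0+hv\cdot r'+\nu\eta\,v\cdot\Delta\uu\bigr).
\end{align*}
By \eqref{coerc}, the integrals in $x$ on the right contribute at most $CE+C\eps^2+\nu\|\nabla v\|^2$. Gronwall's lemma gives $E\le C(E(0)+\eps^2)$ on $[0,T]$. Since $\|(\sqrt h-1)\uu\|\le C\eps$, we have $|\sqrt{2E}-\|\rho_\eps\||\le C\eps$, also at $t=0$. The upper bound follows.

\smallskip
$\bullet$ \emph{Optimality.} Let $0\ne\Phi^0\in\Ker L$. Then $\Phi(t)\in\Ker L$ for all $t$, so $(\LL_\eps\Phi)_1=0$. By \eqref{equality}, $\Phi(T)\ne\Phi^0$. An element of $\Ker L$ is determined by its height, so there is $f\in C_c^\infty(\R)$ with $\int(\Phi(T)-\Phi^0)_0\,f(x_1)\,dx\ne0$. For the weakly continuous representative of $\eta_\eps$, the mass equation gives
\[
\eps\Bigl|\int(\eta_\eps(T)-\eta_\eps^0)f\,dx\Bigr|=\Bigl|\int_0^T\!\!\int\sqrt{h_\eps}\,(V_\eps)_1\,\p_1f\,dx\,dt\Bigr|\le Ce_\eps.
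\]
By Theorem~\ref{main}, the integral on the left has a nonzero limit. \qed

\subsection{Arbitrarily slow convergence}

We prove (ii). For every $\beta$ we choose
\[
\Phi^0=2\operatorname{Re}\Bigl(\Psi_{\rm K}+\sum_{n\ge0}e^{-n}\Psi_{{\rm P}_n}\Bigr)\in\mathcal S.
\]
Its $L^2$ norm does not depend on $\beta$, and we set $M=\|\Phi^0\|+1$.

\smallskip
$\bullet$ \emph{An invariant subspace.} Let $\beta$ be transcendental, and let $\mathcal Y$ be the closed span of the Kelvin and zonal Poincar\'e modes. By \eqref{simple}, two Kelvin modes resonate only with Kelvin or geostrophic modes. Two zonal modes interact only with modes having $k=0$. By \eqref{KP}, a Kelvin mode and a zonal Poincar\'e mode resonate with no mode. In view of Proposition~\ref{structure}\,(iii) and \eqref{ddiag}, the Galerkin approximations stay in $\mathcal Y$, and so does $\Phi$.

\smallskip
$\bullet$ \emph{A lower bound near a resonant value.} Fix $\beta_*\in\mathcal R$, with $n$ and $c$ as in Proposition~\ref{dense}. Follow the mode $\Psi_c$ continuously in $\beta$, and put
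\[
\delta(\beta)=\tau_c-1-\sqrt{\beta(2n+1)},\qquad\gamma(\beta)=(\tQ(\Psi_{\rm K},\Psi_{{\rm P}_n})|\Psi_c).
\]
Then $\delta(\beta_*)=0$ and $\gamma(\beta_*)\ne0$. We claim that there are $c_*,C_*>0$ such that
\begin{equation}\label{lower}
e_\eps\ge c_*-C_*\bigl(\sqrt\eps+|\delta(\beta)|/\eps\bigr)
\end{equation}
for all transcendental $\beta$ near $\beta_*$, all $\eps\le\eps_0(M)$ and all weak solutions with $\|V_\eps^0\|\le M$.

All constants below are uniform for $\beta$ near $\beta_*$. By \eqref{rough}, each $\hat\Phi_a$ is Lipschitz in time. Since $\hat\Phi_{\rm K}\hat\Phi_{{\rm P}_n}=e^{-n}$ at $t=0$, there are $t_*\in(0,T)$ and $c_1>0$ such that
\[
\Bigl|2\gamma(\beta)\int_0^{t_*}\hat\Phi_{\rm K}\hat\Phi_{{\rm P}_n}\,dt\Bigr|\ge2c_1.
\]
Integrate \eqref{modeeq} over $[0,t_*]$ with $Z=\Psi_c$. As $\hat\Phi_c=0$, the left-hand side is $O(e_\eps+\eps)$. On the right-hand side, replace $V_\eps$ and $(\eta_\eps,u_\eps)$ by $\LL_\eps K_N\Phi$. By \eqref{bounds} and the bound on $\Phi=\Pi_\perp\Phi$ in $L^2(H^1_L)$, the error is at most $C(e_\eps+\sqrt\eps+1/N)$. Fix $N$ so that $C/N\le c_1$ and $K_N$ retains $\Psi_{\rm K}$ and $\Psi_{{\rm P}_n}$.

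We are left with finitely many oscillatory integrals with Lipschitz amplitudes. Since $\Phi\in\mathcal Y$ and $k_c=1$, their frequencies are $\eps^{-1}$ times
\[
\tau_c-1\qquad\text{or}\qquad\tau_c-1\pm\sqrt{\beta(2j+1)},\quad j\ge0.
\]
Among these, only $\delta$ vanishes at $\beta_*$. An integration by parts shows that the other integrals are $O(\eps)$. The remaining one is
\[
-2\gamma(\beta)\int_0^{t_*}e^{i\delta(\beta)t/\eps}\,\hat\Phi_{\rm K}\hat\Phi_{{\rm P}_n}\,dt,
\]
whose modulus is at least $2c_1-C|\delta(\beta)|/\eps$. This proves \eqref{lower}.

\smallskip
$\bullet$ \emph{Conclusion.} Let $\beta_*\in\mathcal R$ and $j\ge1$. Choose $\eps=\eps(\beta_*,j)<\min(1/j,\eps_0(M))$ such that $C_*\sqrt\eps\le c_*/4$ and $j\omega(\eps)\le c_*/2$. Then choose an open interval $I(\beta_*,j)\ni\beta_*$ on which \eqref{lower} applies and $C_*|\delta(\beta)|/\eps\le c_*/4$. For transcendental $\beta\in I(\beta_*,j)$ we have $e_\eps\ge j\omega(\eps)$ at this value of $\eps$.

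Each set $O_j=\bigcup_{\beta_*\in\mathcal R}I(\beta_*,j)$ is open and dense. By Baire's theorem, the transcendental elements of $\bigcap_jO_j$ form a dense $G_\delta$ set, and for each of them $\limsup_{\eps\to0}e_\eps/\omega(\eps)=\infty$. \qed

\end{document}
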